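# Dynamic Max-Min Fairness via Two Elementary Inequalities: Short Proofs for Win Rates and Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamic max-min fairness (DMMF) awards a shared resource, round after round, to the requester who has so far won least. Onyeze, Banerjee, Fikioris and Tardos determined its win rates under fixed request thresholds and showed that such thresholds need not admit a pure equilibrium. They also proved that when symmetric agents use a strategy called Win-Rate Matching, no agent gains in the long run by switching to a fixed threshold.

We give short proofs of these theorems, with the original parameters and failure probabilities. A one-line comparison with a static allocation rule controls the wins, even when request probabilities vary over time. The inequality of arithmetic and geometric means reduces the convergence of Win-Rate Matching, with or without a deviator, to one linear recursion. The only concentration result we use is the Azuma–Hoeffding inequality.

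## 1 Introduction

A group that shares a computing cluster or a scientific instrument must repeatedly decide who uses it, usually without payments. DMMF is among the simplest rules for doing so: agents say whether they want the resource, and the requester with the fewest past wins gets it. Since a win lowers an agent's future priority, it is natural for her to request only when her value exceeds a threshold.

Onyeze et al. [12] analyzed the resulting game. Their theorems are easy to state, but the proofs involve a recursive decomposition of a Markov chain and a delicate stochastic approximation argument. We show that neither is needed.

### 1.1 Equilibria in DMMF: The Results in Brief

Our main target is the equilibrium theorem for Win-Rate Matching (Theorem 4.3). Its proof uses two lemmas, Lemmas 3.3 and 4.2, and a routine estimate of utilities.

We also prove the other main result of [12], that fixed thresholds may have no pure equilibrium (Theorem 4.1). Their characterization of long-run behavior (Theorems 3.2 and 5.1) and their utility guarantees (Theorem 4.4) follow as well. No result of [12] is assumed.

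Two statements come out slightly stronger. The win counts have error $O(\sqrt{T\log T})$ for every threshold profile, whereas [12] states this error under strict stability. The error in the equilibrium theorem is uniform over the deviator's threshold.

### 1.2 Overview of the Techniques

**Counting wins.** Among allocation rules that ignore the history, take one whose win-rate vector $x^*$ has least weighted Euclidean norm. This rule serves a requester whose target rate is lowest relative to her share. DMMF serves one whose actual count $W_i[t]$ is lowest relative to her share. Subtracting these two facts shows that $W[t]-tx^*$ has no first-order outward drift, and Lemma 3.3 follows.

This replaces four parts of [12]:

- the drift analysis based on a theorem of Pemantle and Rosenthal [13];
- the limiting argument for non-strict stability;
- the recursive splitting of the chain;
- the sensitivity analysis of request sequences.

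**Convergence of request probabilities.** The proof in [12] expands the inverse of $\Phi(p)=1-(1-p)^n$ to second order, controls its singularity at $1$, and bounds a stopped multiplicative martingale. We look instead at the probability that nobody requests. Up to negligible errors, it lies between the geometric and arithmetic means of its own past average and its target, taken with the same weights. The arithmetic mean gives a linear recursion for the excess over the target. The geometric mean gives the same recursion for the logarithmic shortfall. A deviator changes only the target and the weights.

### 1.3 Related work

Gorokh, Banerjee and Iyer [6] introduced the ideal utility benchmark, and Fikioris, Banerjee and Tardos [4] proved robust guarantees for DMMF against it. The theorems treated here are due to [12]. The example and convexity idea behind Theorem 4.1, and the calculation behind Theorem 4.4, are also theirs. Lin et al. [10] later obtained equilibria for a different mechanism, and used the analysis in [12] to reprove a case of Border's theorem.

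The closest precedent for our treatment of win rates is the work of MacPhee, Menshikov and Vachkovskaia [11] on joining the least weighted queue. DMMF with fixed thresholds is a discrete-time version of their model without departures. They prove that the coordinates form clusters with common speeds, by a Lyapunov comparison with a static policy built through a stage-by-stage flow decomposition. We also compare with a static policy, but obtain it from one minimization, and our estimate allows history-dependent request probabilities.

That minimization is classical. The vector $x^*$ is Fujishige's lexicographically optimal base [5], and its optimality condition is the balance condition of Hajek [7]. Greedy dynamics are linked to such minimizers by Alanyali and Hajek [1] and by Harb, Quanrud and Chekuri [8]. Our squared-distance recursion is the one in Blackwell's approachability argument [3].

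Win-Rate Matching resembles the generalized urns of Hill, Lane and Sudderth [9]. Here, however, the urn function changes with time, and when all agents comply it tends to the identity, so its limiting fixed points do not identify the outcome. We know of no earlier convergence proof other than that of [12].

## 2 Preliminaries

There are $n\ge2$ agents with shares $\alpha_i>0$ summing to $1$. In round $t$, agent $i$ privately draws a value $V_i[t]\in[0,1]$ from $\mathcal D_i$, independently across agents and rounds.

A statement indexed by $T$ holds *with high probability* (w.h.p.) if it fails with probability $O(T^{-2})$. This is what [12] calls "almost surely". By Borel–Cantelli, such a statement holds for all large $T$ with probability one. All $O(\cdot)$ and $o(\cdot)$ terms have deterministic bounds.

We use the Azuma–Hoeffding inequality [2]: if $\xi_1,\dots,\xi_T$ are martingale differences with $|\xi_t|\le b$, then for $\lambda>0$,
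$$\mathbb P\Big(\sum_{t\le T}\xi_t\ge\lambda\Big)\le e^{-\lambda^2/(2b^2T)}.$$
For $\lambda=2b\sqrt{T\log T}$ the bound is $T^{-2}$.

### 2.1 The DMMF Mechanism

Let $R[t]$ be the set of requesters in round $t$, and let $\mathcal F_t$ be the request history through that round. Let $w[t]\in\{0,1\}^n$ indicate the winner, and put $W[t]=\sum_{\tau\le t}w[\tau]$.

If $R[t]\ne\emptyset$, DMMF selects an $i\in R[t]$ minimizing $W_i[t-1]/\alpha_i$. Ties may be broken by any rule that depends only on requests so far. The number of rounds with a request is $K[t]=\sum_iW_i[t]$, and agent $i$ has utility $U_i[T]=\sum_{t\le T}V_i[t]w_i[t]$.

### 2.2 Threshold Strategies

Under a *dynamic threshold strategy*, agent $i$ chooses an $\mathcal F_{t-1}$-measurable probability $p_i[t]$. She requests when her value lies in the top $p_i[t]$ fraction of $\mathcal D_i$, randomizing independently at atoms. The *$p$-threshold strategy* has $p_i[t]\equiv p$.

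If $Q_i$ is the quantile function of $\mathcal D_i$, her mean value given a request at rate $p$ is
$$\mathcal V_i(p)=\frac1p\int_0^pQ_i(1-r)\,dr.$$
Since $Q_i$ is bounded and monotone, $\mathcal V_i$ extends continuously to $[0,1]$. Her *ideal utility* is $\alpha_i\mathcal V_i(\alpha_i)$.

**Proposition 2.1.** *Under any dynamic threshold strategies, w.h.p.*
$$U_i[T]=\sum_{t\le T}\mathcal V_i(p_i[t])\,w_i[t]+O(\sqrt{T\log T}).$$

*Proof.* Condition on all earlier rounds and on $R[t]$. The winner is then determined, and the value of a requester $i$ has mean $\mathcal V_i(p_i[t])$. So the terms $(V_i[t]-\mathcal V_i(p_i[t]))w_i[t]$ are martingale differences bounded by $1$. Apply Azuma–Hoeffding. ∎

## 3 The Long-Run Behavior of DMMF

Fix $\vec p\in[0,1]^n$. This section identifies the win rates when agents request at or near these probabilities. Complete proofs are in Appendix A.

### 3.1 The Stability Criterion and the Optimal Static Rule

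Write $x(S)=\sum_{i\in S}x_i$ for a vector $x$, and let $f(S)=1-\prod_{i\in S}(1-p_i)$.

**Definition 3.1 (Stability [12]).** A nonempty set $S\subseteq[n]$ is *stable* if $f(A)/\alpha(A)\ge f(S)/\alpha(S)$ for every nonempty $A\subseteq S$.

We use the inner product $\langle x,y\rangle=\sum_ix_iy_i/\alpha_i$ and its norm. In this norm the simplex $\{x\ge0:x([n])\le1\}$ has diameter at most $c=\sqrt{2/\min_i\alpha_i}$.

A *static rule* $a$ assigns to each nonempty $R\subseteq[n]$ a probability vector $a(R)$ supported on $R$, with $a(\emptyset)=0$. Its *rate vector* is $\mathbb E\,a(R_{\vec p})$, where $R_{\vec p}$ contains each $i$ independently with probability $p_i$.

The rate vectors form a compact convex set, which has a unique point $x^*$ of least norm. Call $\rho_i=x_i^*/\alpha_i$ the *level* of agent $i$. We can choose a rule $a^*$ attaining $x^*$ such that
$$\text{for every }R\ne\emptyset,\ \ a^*(R)\text{ is supported on the members of }R\text{ of lowest level.}\tag{1}$$
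Indeed, transferring rate $\delta$ from $i$ to $j$ changes the squared norm by $2\delta(\rho_j-\rho_i)+O(\delta^2)$. Minimality therefore forces (1) for every $R$ of positive probability. On the other sets we may redefine $a^*$ to satisfy (1).

### 3.2 Conditions for Global State-Space Collapse

**Theorem 3.2 (Global collapse).** *Let each agent $i$ use the $p_i$-threshold strategy. Then $W_i[T]/\alpha_i-W_j[T]/\alpha_j=o(T)$ w.h.p. for all $i,j$ if and only if $[n]$ is stable. In that case, w.h.p.,*
$$W_i[T]=\alpha_if([n])\,T+O(\sqrt{T\log T}).$$

The theorem follows from two lemmas. The first says that DMMF tracks $x^*$, with no stability assumption.

**Lemma 3.3 (Tracking).** *Under any dynamic threshold strategies and for any $T\ge2$, with probability at least $1-T^{-2}$,*
$$\|W[T]-Tx^*\|\le 4c\sqrt{T\log T}+c\sum_{t\le T}\sum_i|p_i[t]-p_i|.$$

The second concerns only the static rule. Let $C_1,\dots,C_m$ be the classes of agents of equal level, listed by increasing level.

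**Lemma 3.4 (Levels and stability).**

*(a) Each $C_u$ is stable, and $x^*(C_u)=f(C_u)\prod_{v<u}\prod_{k\in C_v}(1-p_k)$.*

*(b) Every stable set is contained in a single $C_u$.*

## 4 Equilibria under Threshold Strategies

In this section $\alpha_i=1/n$ and all agents have the same value distribution, so we write $\mathcal V$ for $\mathcal V_i$.

### 4.1 Fixed Thresholds May Admit No Equilibrium

In the *Threshold Game*, each agent picks $p_i\in[0,1]$ and receives $\lim_TU_i[T]/T$. By Proposition 2.1 and Lemma 3.3, this payoff is $\mathcal V(p_i)x_i^*$.

**Theorem 4.1 (No equilibrium in fixed thresholds).** *Let $n=2$, and let values equal $1$ with probability $1/4$ and $1/9$ otherwise. The Threshold Game has no pure Nash equilibrium.*

Monotonicity and convexity leave three candidates for a best response, which we compare directly in Appendix B.

### 4.2 Equilibrium via Dynamic Thresholds: Win-Rate Matching

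Let $\Phi(p)=1-(1-p)^n$. When $\vec p=(p,\dots,p)$, uniqueness and symmetry give $x_i^*=\Phi(p)/n$. Each agent's payoff is then
$$G(p)=\mathcal V(p)\,\Phi(p)/n.$$
Let $p^*$ maximize the continuous function $G$ on $[0,1]$.

Fix $0<\epsilon<1/4$, and set $\eta(t)=(\log t)^{-1/2+\epsilon}$ and $\zeta(t)=1-t^{-1/4}$. *Win-Rate Matching* [12] is the dynamic threshold strategy with request probability
$$M[t]=(1-\eta(t))\,\Phi^{-1}\!\left(\zeta(t)\frac{K[t-1]}{t-1}\right)+\eta(t)\,p^*.$$
This defines a probability for $t\ge3$. Any request probabilities may be used in the first two rounds.

We treat two profiles together, each with a *target* $p$:

- **Compliance.** All agents use Win-Rate Matching, and $p=p^*$.
- **Deviation.** One agent uses the $\hat p$-threshold strategy, the others use Win-Rate Matching, and $p=\hat p$.

**Lemma 4.2 (Convergence to the target).** *There is a deterministic sequence $\delta_T\to0$, independent of $\hat p$, such that under either profile, w.h.p., $|M[t]-p|\le\delta_T$ for all $t>\sqrt T$.*

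Thus all request probabilities approach the same number, and Lemma 3.3 converts this into a statement about payoffs.

**Theorem 4.3 (Equilibrium under Win-Rate Matching).** *Fix an agent $i$ and $\hat p\in[0,1]$. Let $U_i[T]$ be her utility under compliance, and $\hat U_i[T]$ her utility when she alone deviates to the $\hat p$-threshold strategy. Then w.h.p.*
$$U_i[T]=G(p^*)\,T+o(T),\qquad \hat U_i[T]=G(\hat p)\,T+o(T),$$
*with error bounds independent of $\hat p$. In particular, $U_i[T]\ge\hat U_i[T]-o(T)$ w.h.p.*

**Theorem 4.4 (Utility at equilibrium).** *Under compliance, each agent's long-run average utility is almost surely at least a $1-1/e$ fraction of her ideal utility. For uniform values the fraction is at least $1-O(\log n/n)$.*

Appendix C proves all three statements.

## 5 Decomposition into Stable Groups

We return to arbitrary shares and fixed thresholds $\vec p$. Following [12], an ordered partition of $[n]$ into stable sets is a *splitting partition* if
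$$W_j[T]/\alpha_j-W_i[T]/\alpha_i\ge\Omega(T)\quad\text{w.h.p.}$$
whenever the block of $i$ precedes the block of $j$.

**Theorem 5.1 (Win rates).** *The level classes $(C_1,\dots,C_m)$ form the unique splitting partition. For $i\in C_u$, w.h.p.,*
$$W_i[T]=\frac{\alpha_i}{\alpha(C_u)}\Big(1-\prod_{k\in C_u}(1-p_k)\Big)\prod_{v<u}\prod_{k\in C_v}(1-p_k)\cdot T+O(\sqrt{T\log T}).$$

This needs only Lemmas 3.3 and 3.4; see Appendix A.

## 6 Discussion

The proof separates the roles of the two parameters of Win-Rate Matching. The gap $1-\zeta(t)$ dominates the sampling noise, so that noise remains a small relative error even when idle rounds are rare. The drift $\eta(t)$ must vanish, so that a deviator is eventually matched, but slowly enough that early rounds are forgotten. The proof works unchanged for any $\eta(t)\in[0,1]$ that tends to zero and is eventually at least $(\log t)^{-1/2}$.

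As in [12], the equilibrium is against fixed-threshold deviations. We make no claim about history-dependent deviations.

## References

[1] M. Alanyali and B. Hajek. Analysis of simple algorithms for dynamic load balancing. *Mathematics of Operations Research* 22, 1997.

[2] K. Azuma. Weighted sums of certain dependent random variables. *Tôhoku Mathematical Journal* 19, 1967.

[3] D. Blackwell. An analog of the minimax theorem for vector payoffs. *Pacific Journal of Mathematics* 6, 1956.

[4] G. Fikioris, S. Banerjee and É. Tardos. Beyond worst-case online allocation via dynamic max-min fairness. arXiv:2310.08881.

[5] S. Fujishige. Lexicographically optimal base of a polymatroid with respect to a weight vector. *Mathematics of Operations Research* 5, 1980.

[6] A. Gorokh, S. Banerjee and K. Iyer. The remarkable robustness of the repeated Fisher market. *ACM EC*, 2021.

[7] B. Hajek. Performance of global load balancing by local adjustment. *IEEE Transactions on Information Theory* 36, 1990.

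[8] E. Harb, K. Quanrud and C. Chekuri. Convergence to lexicographically optimal base in a (contra)polymatroid and applications to densest subgraph and tree packing. arXiv:2305.02987.

[9] B. M. Hill, D. Lane and W. Sudderth. A strong law for some generalized urn processes. *Annals of Probability* 8, 1980.

[10] D. X. Lin, S. Banerjee, G. Fikioris and É. Tardos. Robust equilibria in shared resource allocation via strengthening Border's theorem. arXiv:2505.11431.

[11] I. MacPhee, M. V. Menshikov and M. Vachkovskaia. Dynamics of the supermarket model. arXiv:1002.4570.

[12] C. Onyeze, S. Banerjee, G. Fikioris and É. Tardos. Allocating public goods via dynamic max-min fairness: long-run behavior and competitive equilibria. *Proc. ACM Meas. Anal. Comput. Syst.* 9(1), Article 2, 2025. arXiv:2501.14916.

[13] R. Pemantle and J. S. Rosenthal. Moment conditions for a sequence with negative drift to be uniformly bounded in $L^r$. *Stochastic Processes and their Applications* 82, 1999.

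## A Complete Proofs for Sections 3 and 5

### A.1 Tracking the Static Rule

*Proof of Lemma 3.3.* Put $D_t=W[t]-tx^*$. Among probability vectors supported on $R[t]$, the vector $w[t]$ minimizes $\langle W[t-1],\cdot\rangle$, by the definition of DMMF. By (1), the vector $a^*(R[t])$ minimizes $\langle x^*,\cdot\rangle$. Hence
$$\langle D_{t-1},\,w[t]-a^*(R[t])\rangle\le0,$$
which also holds trivially when $R[t]=\emptyset$. Since $D_t=D_{t-1}+w[t]-x^*$, it follows that
$$\|D_t\|^2\le\|D_{t-1}\|^2+2\langle D_{t-1},\,a^*(R[t])-x^*\rangle+c^2.$$

To obtain bounded increments, let $H_t=(\|D_t\|^2+c^2T)^{1/2}$. Then
$$H_t-H_{t-1}\le\frac{H_t^2-H_{t-1}^2}{2H_{t-1}}\le Z_t+\frac{c}{2\sqrt T},\qquad Z_t=\Big\langle\frac{D_{t-1}}{H_{t-1}},\,a^*(R[t])-x^*\Big\rangle.$$
The vector $D_{t-1}/H_{t-1}$ is $\mathcal F_{t-1}$-measurable and has norm at most $1$, so $|Z_t-\mathbb E[Z_t\mid\mathcal F_{t-1}]|\le c$.

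Given $\mathcal F_{t-1}$, we can couple $R[t]$ with $R_{\vec p}$ so that they differ with probability at most $d_t=\sum_i|p_i[t]-p_i|$. As $\mathbb E\,a^*(R_{\vec p})=x^*$, this gives $\mathbb E[Z_t\mid\mathcal F_{t-1}]\le c\,d_t$.

Sum over $t$, starting from $H_0=c\sqrt T$, and apply Azuma–Hoeffding. With probability at least $1-T^{-2}$,
$$\|D_T\|\le H_T\le\tfrac32c\sqrt T+2c\sqrt{T\log T}+c\sum_{t\le T}d_t.$$
The lemma follows because $\tfrac32\le2\sqrt{\log 2}$. ∎

### A.2 Levels and Stability

*Proof of Lemma 3.4.* All probabilities refer to one round of $a^*$ with request set $R_{\vec p}$.

(a) Let $h=\prod_{v<u}\prod_{k\in C_v}(1-p_k)$, and let $\lambda$ be the level of $C_u$. By (1), a member of a nonempty $A\subseteq C_u$ wins only if someone in $A$ requests and nobody in an earlier class does. For $A=C_u$ this condition is also sufficient. Thus
$$\lambda\,\alpha(A)=x^*(A)\le h\,f(A),\qquad\text{with equality for }A=C_u.$$
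The equality is the claimed formula. Also $h>0$, because $h=1$ when $u=1$, and $\lambda>0$ when $u>1$. So $f(A)/\alpha(A)\ge\lambda/h=f(C_u)/\alpha(C_u)$.

(b) Let $S$ be stable, let $\lambda$ be the lowest level in $S$, and let $A$ be the members of $S$ of that level. Let $E$ be the event that no agent outside $S$ of level at most $\lambda$ requests, and put $h=\mathbb P(E)$.

If $E$ occurs and someone in $A$ requests, then a member of $A$ wins. A member of $S\setminus A$ wins only if $E$ occurs, someone in $S$ requests, and nobody in $A$ does. Hence
$$\lambda\,\alpha(A)\ge h\,f(A),\qquad x^*(S\setminus A)\le h\,(f(S)-f(A)).$$
Put $\sigma=hf(S)/\alpha(S)$. Stability gives $hf(A)\ge\sigma\alpha(A)$. The first inequality then yields $\sigma\le\lambda$, and the second yields
$$x^*(S\setminus A)\le\sigma\,\alpha(S\setminus A)\le\lambda\,\alpha(S\setminus A).$$
Every member of $S\setminus A$ has level above $\lambda$, so $S\setminus A$ is empty. ∎

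### A.3 Collapse and the Splitting Partition

*Proof of Theorems 3.2 and 5.1.* With fixed thresholds, Lemma 3.3 gives, w.h.p.,
$$W_i[T]/\alpha_i=\rho_iT+O(\sqrt{T\log T}).\tag{2}$$
Together with Lemma 3.4(a), this proves the win-rate formula and shows that $(C_1,\dots,C_m)$ is a splitting partition.

In any splitting partition, the level is constant on each block by Lemma 3.4(b), and strictly increases from block to block by (2). So the partition is $(C_1,\dots,C_m)$.

Finally, by (2), global collapse holds exactly when $m=1$. By Lemma 3.4, this is equivalent to stability of $[n]$. ∎

## B Proof of Theorem 4.1

Let $u(x,y)$ be the payoff of requesting at rate $x$ against an opponent at rate $y$. Put $g(x)=x\mathcal V(x)=\min\{x,(x+2)/9\}$.

Static rules give the first agent any win rate in $[x(1-y),x]$, and the two win rates sum to $x+y-xy$. The least-norm rule picks the point of this interval nearest to half the sum. Thus $u(0,y)=0$, and for $x>0$,
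$$u(x,y)=\begin{cases}g(x),& x\le y/(1+y),\\ (1-y)\,g(x),& x(1-y)\ge y,\\ \tfrac12(1-y+y/x)\,g(x),&\text{otherwise.}\end{cases}$$
This is positive, so $0$ is never a best response.

Fix $y>0$. The function $u(\cdot,y)$ is continuous, and it is strictly increasing in each of the first two cases. In the third case there are two possibilities:

- If $x\le1/4$, then $y<1$, and $u(x,y)=(x(1-y)+y)/2$ is strictly increasing.
- If $x\ge1/4$, then $u(x,y)=(x+2)(1-y+y/x)/18$ is strictly convex.

A maximizer must therefore be $1$ or a breakpoint. If the breakpoint $y/(1-y)$ is below $1$, the payoff increases to its right. So every best response to $y$ lies in
$$\{\,y/(1+y),\ 1/4,\ 1\,\}.$$

Suppose $(x,y)$ is an equilibrium, with $0<x\le y$ by symmetry. Since $y$ is a best response to $x$ and $y>x/(1+x)$, we have $y\in\{1/4,1\}$.

If $y=1/4$, the agent playing $x\le y$ gets at most half of the total win rate. Hence $u(x,1/4)\le7/32<1/4=u(1,1/4)$, a contradiction.

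If $y=1$, the candidates $x=1/2,\,1/4,\,1$ earn $5/18,\,1/4,\,1/6$ respectively, so $x=1/2$. But $u(1,1/2)=1/6<1/4=u(1/4,1/2)$, so the other agent deviates. ∎

## C Proofs for Section 4.2

### C.1 Convergence of the Request Probabilities

*Proof of Lemma 4.2.* Define the probability of an idle round and its running average by
$$\pi_t=\mathbb P(R[t]=\emptyset\mid\mathcal F_{t-1}),\qquad\bar\pi_t=\frac1t\sum_{\tau\le t}\pi_\tau.$$
Let $z_t=1-K[t]/t$ be the observed fraction of idle rounds, and put
$$v_t=1-\zeta(t)\frac{K[t-1]}{t-1}=z_{t-1}+t^{-1/4}(1-z_{t-1}).$$
Then $v_t\ge\max\{z_{t-1},t^{-1/4}\}$, and the strategy reads
$$1-M[t]=(1-\eta(t))\,v_t^{1/n}+\eta(t)(1-p^*).\tag{3}$$

Let $\theta=(1-p)^n$. Set $\gamma_t=\eta(t)$ under compliance and $\gamma_t=1/n$ under deviation. In both cases $(\log t)^{-1/2}\le\gamma_t\le1$ for large $t$. All error terms below are uniform in $\hat p$.

**Step 1: the two means.** We claim that
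$$e^{-o(\gamma_t)}\,v_t^{1-\gamma_t}\theta^{\gamma_t}\ \le\ \pi_t\ \le\ (1-\gamma_t)v_t+\gamma_t\theta+o(\gamma_t).\tag{4}$$
Under compliance, (3) gives $\pi_t=\big((1-\gamma_t)v_t^{1/n}+\gamma_t\theta^{1/n}\big)^n$. So (4) holds with no error terms, by weighted AM–GM on the left and convexity of the $n$-th power on the right.

Under deviation, $\pi_t=(1-M[t])^{n-1}\theta^{1/n}$. By (3), $1-M[t]$ is at least $(1-\eta(t))v_t^{1/n}$ and is within $\eta(t)$ of $v_t^{1/n}$. Hence
$$(1-\eta(t))^{n-1}\,v_t^{1-\gamma_t}\theta^{\gamma_t}\le\pi_t\le v_t^{1-\gamma_t}\theta^{\gamma_t}+(n-1)\eta(t).$$
Now (4) follows from AM–GM, since $\eta(t)\to0$ while $\gamma_t$ is constant.

**Step 2: removing the noise.** Let $T$ be large and $s=\lfloor T^{1/4}\rfloor$. The process $t(z_t-\bar\pi_t)$ is a martingale with increments bounded by $1$. So the event
$$|z_t-\bar\pi_t|\le t^{-1/3}\quad\text{for all }t\ge s$$
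fails with probability at most $\sum_{t\ge s}2e^{-t^{1/3}/2}=O(T^{-2})$. We work on this event, and the rest of the proof is deterministic.

For $t>s$, the definition of $v_t$ and the bound $v_t\ge t^{-1/4}$ give
$$|v_t-\bar\pi_{t-1}|\le3t^{-1/4},\qquad \bar\pi_{t-1}\le v_t+2t^{-1/3}\le(1+2t^{-1/12})\,v_t.\tag{5}$$
Since $t^{-1/12}=o(\gamma_t)$, we may replace $v_t$ by $\bar\pi_{t-1}$ in (4). That is, there are deterministic $\beta_s\ge0$ with $\beta_s\to0$ such that, for all $t>s$,
$$e^{-\beta_s\gamma_t}\,\bar\pi_{t-1}^{\,1-\gamma_t}\theta^{\gamma_t}\ \le\ \pi_t\ \le\ (1-\gamma_t)\bar\pi_{t-1}+\gamma_t\theta+\beta_s\gamma_t.\tag{6}$$

**Step 3: one linear recursion.** By the definition of the average and AM–GM,
$$\bar\pi_t=\Big(1-\frac1t\Big)\bar\pi_{t-1}+\frac{\pi_t}{t}\ \ge\ \bar\pi_{t-1}^{\,1-1/t}\,\pi_t^{1/t}.$$
Insert the upper bound of (6) into the equality, and the lower bound into the inequality. We find that both $y_t=\bar\pi_t-\theta$ and, when $\theta>0$, $y_t=\log(\theta/\bar\pi_t)$ satisfy
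$$y_t-\beta_s\le\Big(1-\frac{\gamma_t}{t}\Big)(y_{t-1}-\beta_s)\qquad(t>s).\tag{7}$$

Both sequences have $y_s\le2\log s$. For the first this is clear. For the second, (4) gives $\bar\pi_s\ge\pi_s/s\ge\theta v_s/(2s)\ge\theta s^{-2}$, which also shows that the logarithms are finite. Moreover,
$$\sum_{\tau=s+1}^{s^2}\frac{\gamma_\tau}{\tau}\ge\frac{\log s-1}{\sqrt{2\log s}}\ge\tfrac12\sqrt{\log s}$$
for large $s$. Iterating (7), for all $t\ge s^2$ we get
$$y_t\le\kappa_s:=\beta_s+2(\log s)\,e^{-\frac12\sqrt{\log s}},$$
and $\kappa_s\to0$.

Thus $\theta e^{-\kappa_s}\le\bar\pi_t\le\theta+\kappa_s$, where the lower bound is trivial if $\theta=0$. In particular $|\bar\pi_t-\theta|\le\kappa_s$. For $t>\sqrt T\ge s^2$, equations (3) and (5) now give
$$|M[t]-p|\le\eta(t)+|v_t-\theta|^{1/n}\le\eta(s)+(\kappa_s+3s^{-1/4})^{1/n}.$$
Take $\delta_T$ to be the right-hand side. ∎

### C.2 Equilibrium and Utility

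*Proof of Theorem 4.3.* Consider either profile, with target $p$. By Lemma 4.2, w.h.p. every agent's request probability is within $\delta_T$ of $p$ in every round after $\sqrt T$. Hence
$$\sum_{t\le T}\sum_j|p_j[t]-p|\le n(\sqrt T+\delta_TT)=o(T).$$
Lemma 3.3 with $\vec p=(p,\dots,p)$ gives $W_i[T]=\Phi(p)T/n+o(T)$ w.h.p. By Proposition 2.1 and the uniform continuity of $\mathcal V$, w.h.p. agent $i$ has utility
$$\mathcal V(p)\,W_i[T]+o(T)=G(p)\,T+o(T).$$
None of the error bounds depends on $\hat p$. The final inequality follows from $G(p^*)\ge G(\hat p)$ and a union bound, under any coupling of the two runs. ∎

*Proof of Theorem 4.4.* By Theorem 4.3, average utility converges almost surely to $G(p^*)$, and
$$G(p^*)\ge G(1/n)\ge(1-1/e)\,\mathcal V(1/n)/n.$$
If values are uniform on an interval with right endpoint $b$, then $\mathcal V(p)\ge b(1-p/2)$ and the ideal utility is at most $b/n$. Since $\Phi(\frac{\log n}{n})\ge1-\frac1n$,
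$$G(p^*)\ge G\Big(\frac{\log n}{n}\Big)\ge\frac bn\Big(1-\frac{\log n}{2n}\Big)\Big(1-\frac1n\Big),$$
which gives the second claim. ∎
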